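\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Not}[equation]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Mu}{{\boldsymbol \mu}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\lr}[1]{\langle{#1}\rangle}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
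\newcommand{\trd}{\operatorname{trd}}
\newcommand{\Mat}{{\rm Mat}}
\newcommand{\SP}{{\rm Sp}}

\subjclass[2020]{Primary 14F22; Secondary 14H10, 14D23, 57K20}
\keywords{Brauer group, moduli of curves, mapping class group, maximal order.}

\begin{document}
\title{Moduli of curves have no Brauer classes over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A {\em cusp} of the moduli stack $\cM_{g,n}$ is a maximally degenerate stable curve. We show that a Brauer class on $\cM_{g,n}$ in characteristic zero is constant as soon as it is constant near every cusp. It follows that the stack of stable curves has trivial Brauer group over $\ov{\Q}$ and over $\Z$ for all $g$ and $n$. This answers a question of Bartling and Ito.

By a discriminant argument, a class defined over $\Z$ is trivial near every cusp. Hence the open stack $\cM_{g,n}$ also has trivial Brauer group over $\Z$, as does $\cA_g$. For elliptic curves, this is a theorem of Antieau and Meier.
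\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\cM_{g,n}$ be the stack over $\Z$ of smooth curves of genus $g$ with $n$ ordered marked points, where $2g-2+n>0$. Its compactification $\Mb_{g,n}$ by stable curves is smooth and proper over $\Z$ by \cite{DM,Kn}. Class field theory gives $\Br(\Z)=0$, and the theorem of Abrashkin and Fontaine on Hodge numbers implies that every smooth proper Deligne--Mumford stack over $\Z$ has finite Brauer group \cite[Theorem 3.3]{BI}. There are such stacks for which this group is not zero.

Antieau and Meier \cite{AM} proved that $\Br(\cM_{1,1})=0$. Over $\C$, the Brauer group of $\cM_{g,n}$ vanishes for $g\ge4$ \cite{FP}, because the second homology of the mapping class group is then torsion free \cite{Ha,Pi,KS}. This fails in lower genus. Di Lorenzo and Pirisi \cite{DP1,DP2} found that $\cM_{2,\C}$ and $\cM_{3,\C}$ have Brauer groups of order 2.

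Bartling and Ito \cite{BI} showed that $\Mb_{g,n}$ has trivial Brauer group, over $\Z$ and over $\ov{\Q}$, if $g=0$, if $g\ge4$, if $n=0$, or if $g=1$ and $n\le6$. In genus 1 they use explicit birational models, which are available only for small $n$. In genus 3 they use explicit degenerations of plane quartics. They leave the following open.

\vspace{4pt}
\noindent{\bf Question} (\cite[Remark 1.5]{BI}). {\em Does the vanishing persist for $g=1$ and $n\ge7$, and for $g=2,3$ and $n\ge1$?}
\vspace{4pt}

We show that it does, and that over $\Z$ one need not even compactify. The proof treats all $(g,n)$ together and does not use the Brauer group computations just cited. It examines a class only near the following points.

\begin{Def}\label{cusp}
A {\em cusp} is a point of $\Mb_{g,n}(\Z)$ given by copies of ${\mathbb P}^1$ on each of which the nodes and marked points are exactly $0,1,\infty$. It has $d=3g-3+n$ nodes. For a ring $R$, put
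$$
U_R=\Spec R[[q_1,\dots,q_d]][(q_1\cdots q_d)^{-1}].
$$
The universal deformation of a cusp $c$ gives a morphism $u_c\colon U_R\to\cM_{g,n,R}$. A class $\alpha$ in $\Br(\cM_{g,n,R})$ is {\em constant at the cusps} if each $u_c^*\alpha$ comes from $\Br(R)$.
\end{Def}

Our main results, proved in \S\ref{Global}, are collected in the next statement.

\begin{theo}\label{IntroThm}
Assume that $2g-2+n>0$.
\begin{enumerate}[{\rm i)}]
\item Let $K$ be a field of characteristic $0$. A class in $\Br(\cM_{g,n,K})$ that is constant at the cusps comes from $\Br(K)$. \vspace{2pt}
\item If $S$ is a regular integral noetherian scheme whose function field has characteristic $0$, then $\Br(\Mb_{g,n,S})=\Br(S)$. In particular, $\Mb_{g,n}$ has trivial Brauer group over $\ov{\Q}$ and over $\Z$. Moreover, $H^3(\Mb_{g,n,\C}^{\rm an},\Z)=0$. \vspace{2pt}
\item Over $\Z$, we have $\Br(\cM_{g,n})=0$.
\end{enumerate}
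\end{theo}

It follows from (iii) that the stack $\cA_g$ of principally polarized abelian varieties has trivial Brauer group over $\Z$ for every $g\ge1$; see Corollary \ref{Ag}. Over fields of characteristic $p$, we obtain the vanishing for $\Mb_{g,n}$ only up to $p$-primary torsion, in Corollary \ref{charp}. Bartling and Ito also observe that they know no smooth proper {\em scheme} over $\Z$ with non-trivial Brauer group. We do not decide whether one exists.

The proof has a topological half and an arithmetic half. The monodromy at a cusp is generated by commuting Dehn twists, and any two of them give a class in $H_2$ of the mapping class group. We bound the number of generators of the quotient of $H_2$ by these classes. The bound equals the number of independent tautological line bundles, so the quotient has no torsion. This leads to (i) and (ii). For (iii), we extend an Azumaya algebra over $\Z((t))$ to an order over $\Z[[t]]$ and extract from its fiber at $t=0$ a $\Z$-order of discriminant $\pm1$. Minkowski's theorem then splits the algebra over $\Q((t))$. No separate study of wild ramification is needed.

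Standard facts on Brauer groups and on the cohomology at a cusp are recalled in \S\ref{Review}. The homology of the mapping class group is treated in \S\ref{Tori}. There, the idea of counting relators in a presentation is due to Pitsch \cite{Pi}. The role of commuting twists in central extensions already appears in \cite{Ha,Ge}, and our induction on $n$ is close in spirit to the study of twist-linear functions in \cite{HJ}. Integral classes near a cusp are the subject of \S\ref{Local}, and the two halves are combined in \S\ref{Global}.

Appendix \ref{Orders} supplies a lemma on maximal orders. In Appendix \ref{Values}, we determine $\Br(\cM_{g,n,\C})$ for all $g\ge2$ and all $n$. It has order 2 whenever $g$ is 2 or 3.

For a field $K$, let $\ov{K}$ be a separable closure and $G_K$ its Galois group. A subscript on a stack denotes base change, and a stack without one is over $\Z$. Cohomology of algebraic stacks is \'etale and $\Br(X)=H^2(X,{\mathbb G}_m)$. In characteristic 0, write $\Mu$ for the sheaf of all roots of unity. The determinant of the Hodge bundle is $\lambda$ and the cotangent line at the $i$-th marked point is $\psi_i$. These line bundles are defined on $\Mb_{g,n}$ over $\Z$, and the same letters denote their Chern classes. Homology has coefficients in $\Z$ unless others are shown.

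\section{Some background on Brauer groups and cusps}\label{Review}

Let $X$ be a regular noetherian Deligne--Mumford stack. Then $\Br(X)$ is torsion and restriction to a dense open substack is injective \cite[Proposition 2.5]{AM}. Suppose that $X$ is smooth and of finite type over a regular integral noetherian scheme with function field $K$. Passage to the limit gives an injection
\begin{equation}\label{inj}
\Br(X)\hookrightarrow\Br(X_K).
\end{equation}
For regular $X$ over a field $K$ of characteristic 0, Kummer theory gives the exact sequence
\begin{equation}\label{Kummer}
0\to\Pic(X)\otimes\Q/\Z\to H^2(X,\Mu)\to\Br(X)\to0.
\end{equation}
Call a class in $H^2(X,\Mu)$ or $\Br(X)$ {\em constant} if it comes from $H^2(K,\Mu)=\Br(K)$. The Hochschild--Serre spectral sequence provides an exact sequence, functorial in $X$:
\begin{equation}\label{HS}
H^2(K,\Mu)\to\ker\bigl(H^2(X,\Mu)\to H^2(X_{\ov K},\Mu)\bigr)\to H^1\bigl(G_K,H^1(X_{\ov K},\Mu)\bigr).
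\end{equation}

\medskip

Let $\Sigma_{g,n}$ be a closed oriented surface of genus $g$ with $n$ points removed. Let $\Gamma_{g,n}$ be its pure mapping class group and $T_a$ the Dehn twist about a simple closed curve $a$. These twists generate $\Gamma_{g,n}$ \cite[Chapter 4]{FM}. The analytic stack of $\cM_{g,n,\C}$ is the quotient of the contractible Teichm\"uller space by $\Gamma_{g,n}$, so it has the cohomology of that group.

The universal deformation of a cusp $c$ is a stable curve over $\Z[[q_1,\dots,q_d]]$ whose $i$-th node has local equation $xy=q_i$; see \cite{DM,Kn} and the explicit construction in \cite{IN}. Fix such parameters. Inverting them gives the morphism $u_c$ of Definition \ref{cusp}.

Over $\C$, the cusp $c$ arises by pinching the $d$ curves of a pants decomposition of $\Sigma_{g,n}$, and every pants decomposition gives a cusp. Let $P_c\simeq\Z^d$ be the subgroup of $\Gamma_{g,n}$ generated by the twists about these curves. It is well defined up to conjugacy. In a polydisc chart at $c$, the smooth curves form a product of $d$ punctured discs. By the Picard--Lefschetz theorem, the loops around the $d$ punctures map to those twists \cite[Chapters X, XV]{ACG}.

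\begin{lem}\label{compare}
Let $K$ be a field of characteristic $0$ and put $\ov{U}=U_K\otimes_K\ov{K}$.
\begin{enumerate}[{\rm i)}]
\item The map $H^2(U_K,\Mu)\to\Br(U_K)$ is an isomorphism. \vspace{2pt}
\item The Kummer classes of the $q_i$ and their cup products give $G_K$-isomorphisms
$$
H^1(\ov U,\Mu)\simeq\bigoplus_i\Q/\Z\quad\text{and}\quad H^2(\ov U,\Mu)\simeq\bigoplus_{i<j}(\Q/\Z)(-1).
$$
\item There is an isomorphism $H^i(\cM_{g,n,\ov K},\Mu)\simeq H^i(\Gamma_{g,n},\Q/\Z)$, compatible with the classes of $\lambda$ and the $\psi_j$ when $i=2$. For each cusp $c$, it identifies the kernel of $u_c^*$, with values in $H^i(\ov U,\Mu)$, and the kernel of restriction to $P_c$.
\end{enumerate}
\end{lem}

\begin{proof}
i) The ring $K[[q_1,\dots,q_d]]$ is regular and factorial, so $\Pic(U_K)=0$ and \eqref{Kummer} applies. \vspace{2pt}

ii) The ring $K[[q_1,\dots,q_d]]\otimes_K\ov K$ is regular and strictly henselian. By purity for a divisor with normal crossings \cite[\S8]{Fu}, the cohomology of $\ov U$ with coefficients in $\Z/m$ is the exterior algebra on $(\Z/m)(-1)^d$, with generators supplied by the $q_i$. \vspace{2pt}

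iii) The same description holds for the strict local ring of $\Mb_{g,n,\ov K}$ at $c$. Hence $H^i(\ov U,\Mu)$ is the stalk of $R^ij_*\Mu$ at $c$, where $j$ is the inclusion of the open stack. This stalk and $H^i(\cM_{g,n,\ov K},\Mu)$ are unchanged by extension of the algebraically closed ground field. By way of $\ov\Q$, we may thus replace $\ov K$ by $\C$ and identify $\Mu$ with $\Q/\Z$. Now apply Artin's comparison theorem and the description of a polydisc chart above.
\end{proof}

\section{The tori of commuting twists}\label{Tori}

Commuting elements $x,y$ of a group $G$ define a homomorphism $\Z^2\to G$. Write $\{x,y\}$ for the image in $H_2(G)$ of the generator of $H_2(\Z^2)$. This symbol is alternating and invariant under simultaneous conjugation. For fixed $x$, it is a homomorphism on the centralizer of $x$, since it is a homology cross product.

\begin{Def}
A {\em torus} in $H_2(\Gamma_{g,n})$ is a class $\{T_a,T_b\}$, where $a$ and $b$ are disjoint simple closed curves. If $g\ge1$, we also require that $a$ be non-separating. Let $\cT_{g,n}$ be the subgroup generated by the tori and put $Q_{g,n}=H_2(\Gamma_{g,n})/\cT_{g,n}$.
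\end{Def}

Twists about curves bounding a disc or a once-punctured disc are trivial. Thus each torus comes from $H_2(P_c)$ for some cusp $c$.

\begin{Not}
Define $\rho=\rho(g,n)$ and line bundles $\ell_1,\dots,\ell_\rho$ by the table:
$$
\begin{array}{c||c|c|c}
 & g\le1 & g=2 & g\ge3\\
\hline
\rho & 0 & n & n+1\\
\ell_1,\dots,\ell_\rho & \text{none} & \psi_1,\dots,\psi_n & \lambda,\psi_1,\dots,\psi_n
\end{array}
$$
Let $\ell\colon H_2(\Gamma_{g,n})\to\Z^\rho$ be evaluation of their Chern classes.
\end{Not}

\begin{prop}\label{free}
The kernel of $\ell$ is $\cT_{g,n}$ and $Q_{g,n}$ is free of rank $\rho$. A class in $H^2(\Gamma_{g,n},\Q/\Z)$ whose restriction to every $P_c$ is zero has the form $\sum\ell_i\otimes x_i$, with $x_i$ in $\Q/\Z$.
\end{prop}

\begin{proof}
The $\ell_i$ extend to $\Mb_{g,n}$, so they are trivial on a polydisc chart at any cusp. Hence $\ell$ factors through $Q_{g,n}$. Its image has rank $\rho$ by Lemma \ref{lower} below.

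We claim that $\rho$ elements generate $Q_{g,n}$. For $n\le1$ this is Lemma \ref{base}, and $\Gamma_{0,3}$ is trivial. All other cases follow by induction on $n$ from Lemma \ref{step}, because a subgroup of an abelian group with $\rho$ generators needs at most $\rho$ generators.

An abelian group with $\rho$ generators that maps onto a free abelian group of rank $\rho$ does so isomorphically. This proves the first sentence. For the second, use $H^2(\Gamma_{g,n},\Q/\Z)=\Hom(H_2(\Gamma_{g,n}),\Q/\Z)$. The given class vanishes on $\cT_{g,n}$, so it is a homomorphism on the image of $\ell$. It extends to $\Z^\rho$ since $\Q/\Z$ is divisible.
\end{proof}

The three lemmas depend on the following known results. Let $\Gamma_g^1$ be the mapping class group of a surface of genus $g$ with one boundary component.

\begin{theo}\label{known}
Assume that $g\ge1$.
\begin{enumerate}[{\rm i)}]
\item {\rm (Wajnryb \cite{Wa}, Matsumoto \cite{Ma})} The group $\Gamma_g^1$ has a finite presentation of the following shape. The generators are twists about non-separating curves, any two of which meet at most once, and whose intersection graph is a tree. There is a commutator relation for each disjoint pair, a braid relation for each intersecting pair, and $\min\{g-1,2\}$ further relations. \vspace{2pt}
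\item {\rm (\cite[Proposition 2.10]{LP}, \cite[\S4.4.4]{FM})} For $n\ge1$, the group $\Gamma_{g,n}$ is generated by $2g+n$ twists about non-separating curves. If $g=1$, then $n+1$ such twists suffice. \vspace{2pt}
\item {\rm (\cite[\S5.1]{FM})} The group $H_1(\Gamma_{g,n})$ is finite, and is zero for $g\ge3$. For $g\ge2$, the group $H_1(\Gamma_g^1)$ also is finite.
\end{enumerate}
\end{theo}

We also need the Birman exact sequence \cite[\S4.2]{FM}:
\begin{equation}\label{Birman}
1\to\pi_1(\Sigma_{g,n})\to\Gamma_{g,n+1}\to\Gamma_{g,n}\to1.
\end{equation}
A simple loop $b$ through the new marked point maps to $T_{b'}T_{b''}^{-1}$, where $b'$ and $b''$ bound an annular neighborhood of $b$. Put $H=H_1(\Sigma_{g,n})$. With a suitable sign for the intersection pairing, twists act on $H$ by $T_a(v)=v+\lr{a,v}a$. If $g\ge1$, then non-separating curves span $H$, and each of them has intersection number 1 with some other curve. Therefore the coinvariants vanish:
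\begin{equation}\label{coinv}
H_0(\Gamma_{g,n},H)=0\quad\text{for }g\ge1.
\end{equation}

\begin{lem}\label{lower}
The classes $\ell_1,\dots,\ell_\rho$ are linearly independent in $H^2(\Gamma_{g,n},\Q)$.
\end{lem}

\begin{proof}
We may assume that $g\ge2$. Suppose that $x\lambda+\sum x_i\psi_i=0$. Fix a complex curve $C$ of genus $g$ and restrict this relation to the complement $V$ of the diagonals in $C^n$. There $\lambda$ is trivial and $\psi_i$ is $2g-2$ times the class of a point in the $i$-th factor. The kernel of $H^2(C^n,\Q)\to H^2(V,\Q)$ is spanned by the diagonals. The $(i,j)$-diagonal is the only one with a non-zero K\"unneth component in the product of the groups $H^1(C,\Q)$ of the $i$-th and $j$-th factors. Hence no non-trivial combination of diagonals is a combination of point classes, and all $x_i$ vanish.

If $g\ge3$, then $\lambda$ is non-zero in $H^2(\Gamma_{g,0},\Q)$, because there are surface bundles of genus $g$ with non-zero signature \cite{Me}. By \eqref{coinv} and the five-term sequence of \eqref{Birman}, each map $H_2(\Gamma_{g,n+1})\to H_2(\Gamma_{g,n})$ is onto. Thus $\lambda$ remains non-zero for all $n$.
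\end{proof}

\begin{lem}\label{base}
If $n\le1$, then $Q_{g,n}$ is generated by $\rho(g,n)$ elements.
\end{lem}

\begin{proof}
Consider a group $G$ with finite abelianization, presented by $N$ generators, some commutators of pairs of generators, and $s$ other relators. Let $Y$ be the 2-complex of this presentation. By Hopf's theorem, $H_2(Y)$ maps onto $H_2(G)$. The cell of a commutator $[x,y]$ is a cycle and maps to $\pm\{x,y\}$. The quotient of $H_2(Y)$ by these cells is the kernel of the boundary map $\Z^s\to\Z^N$. Since the cokernel $H_1(G)$ is finite, this kernel is free of rank $s-N$. So $s-N$ elements generate $H_2(G)$ modulo the classes $\{x,y\}$.

Put $r=\min\{g-1,2\}$. A tree with $N$ vertices has $N-1$ edges, so the presentation of $\Gamma_g^1$ in Theorem \ref{known}(i) has $s=N-1+r$. One more relation, killing the twist about the boundary, presents $\Gamma_{g,1}$ \cite[Proposition 3.19]{FM}. The commutator relations give tori. Hence $Q_{g,1}$ is generated by $r=\rho(g,1)$ elements.

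Now let $n=0$, so that $g\ge2$. The same count shows that $r-1=\rho(g,0)$ elements generate $H_2(\Gamma_g^1)$ modulo classes that map to tori in $H_2(\Gamma_{g,0})$. It remains to see that $H_2(\Gamma_g^1)\to H_2(\Gamma_{g,0})$ is onto. The kernel of $\Gamma_g^1\to\Gamma_{g,0}$ is the fundamental group of the unit tangent bundle $E$ of $\Sigma_{g,0}$ \cite[\S4.2.5]{FM}. By the five-term sequence, it suffices that the coinvariants of $\Gamma_{g,0}$ on $H_1(E)$ vanish.

Let $z$ be the class of a fiber of $E$, and let $\tilde a$ be the lift of an oriented simple closed curve $a$ by its tangent vectors. Then $z$ and the $\tilde a$, for non-separating $a$, generate $H_1(E)$. Given such an $a$, choose $b$ crossing it once and oriented so that $T_a(b)$ is obtained by smoothing the crossing of $a$ and $b$. Then $T_a(\tilde b)=\tilde b+\tilde a$, cf.\ \cite{HJ}, and so $\tilde a$ dies in the coinvariants. Since $g\ge2$, there is a pair of pants whose boundary curves $a_1,a_2,a_3$ are all non-separating. The Poincar\'e--Hopf theorem gives $\tilde a_1+\tilde a_2+\tilde a_3=\pm z$. Thus $z$ dies as well.
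\end{proof}

\begin{lem}\label{step}
For $n\ge1$, the kernel of $Q_{g,n+1}\to Q_{g,n}$ is cyclic. It is zero if $g\le1$.
\end{lem}

\begin{proof}
The group $\pi_1(\Sigma_{g,n})$ is free, so the homology spectral sequence of \eqref{Birman} has two rows. It gives an exact sequence
$$
H_1(\Gamma_{g,n},H)\xrightarrow{\ \iota\ }H_2(\Gamma_{g,n+1})\to H_2(\Gamma_{g,n}).
$$
Disjoint curves can be chosen to miss the new marked point, so $\cT_{g,n+1}$ maps onto $\cT_{g,n}$. Hence the kernel in question is the image of $H_1(\Gamma_{g,n},H)$ in $Q_{g,n+1}$.

An element $v$ of $H$ fixed by $T_a$ defines a class $T_a\otimes v$ in $H_1(\Gamma_{g,n},H)$, additive in $v$. Suppose that $v$ is the class of a simple closed curve $b$ disjoint from $a$, and place the new marked point on $b$. Then $T_a$ commutes with $b$ in $\Gamma_{g,n+1}$, and the two elements define a map from the extension $1\to\Z\to\Z^2\to\Z\to1$ to \eqref{Birman}. Naturality of the spectral sequence yields
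\begin{equation}\label{push}
\pm\,\iota(T_a\otimes b)=\{T_a,T_{b'}T_{b''}^{-1}\}=\{T_a,T_{b'}\}-\{T_a,T_{b''}\}.
\end{equation}

If $g=0$, then $\Gamma_{0,n}$ acts trivially on $H$. So $H_1(\Gamma_{0,n},H)=H_1(\Gamma_{0,n})\otimes H$ is generated by the $T_a\otimes b$ in which $b$ is a small circle around a puncture. Such a circle misses $a$ and \eqref{push} completes the proof.

Assume that $g\ge1$, and let $T_{a_1},\dots,T_{a_N}$ be the generators in Theorem \ref{known}(ii), with $N=n+1$ if $g=1$. If $F$ is the free group on them, then $H_1(F,H)$ maps onto $H_1(\Gamma_{g,n},H)$ and
$$
H_1(F,H)=\Bigl\{(v_1,\dots,v_N)\in H^N \ \Big\vert\ \sum\lr{a_i,v_i}\,a_i=0\Bigr\}.
$$
This contains $W=\bigoplus a_i^\perp$, where $a_i^\perp$ is the kernel of $\lr{a_i,\cdot}$ on $H$. An element $v$ of the $i$-th summand maps to $\pm T_{a_i}\otimes v$. Because $a_i$ is non-separating, $a_i^\perp$ is the image of the homology of the complement of $a_i$, so it is spanned by simple closed curves disjoint from $a_i$. By \eqref{push}, $W$ maps to zero in $Q_{g,n+1}$.

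The integers $\lr{a_i,v_i}$ embed $H_1(F,H)/W$ in the kernel of the map $\Z^N\to H$ given by the $a_i$. That map is onto, by \eqref{coinv}, since $\Gamma_{g,n}$ acts trivially on its cokernel. Its kernel is therefore free of rank $N-(2g+n-1)$. This rank is 1 if $g\ge2$ and 0 if $g=1$.
\end{proof}

\section{The arithmetic at a cusp}\label{Local}

In this section, we show that the map $\Br(U_\Z)\to\Br(U_\Q)$ is zero. We begin with one variable and write $\Z((t))=\Z[[t]][1/t]$. The next result is in line with the reciprocity law for two-dimensional local rings \cite{Sai}, and we make no claim that its statement is new. We give a direct proof with reflexive orders, as used by Auslander and Goldman \cite{AG}.

\begin{prop}\label{Minkowski}
Every class in $\Br(\Z((t)))$ becomes trivial over $\Q((t))$.
\end{prop}

\begin{proof}
The ring $R=\Z[[t]]$ is a regular domain of dimension 2 and $R[1/t]$ is a Dedekind domain. The localization $\cO=R_{(t)}$ is a discrete valuation ring with completion $\Q[[t]]$. Represent the class by an Azumaya algebra $\Lambda_1$ over $R[1/t]$, with generic fiber $A$. Choose a maximal $\cO$-order $\Lambda_0$ in $A$, let $J_0$ be its radical and put
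$$
B=\Lambda_0/J_0,\qquad\Lambda=\Lambda_0\cap\Lambda_1,\qquad J=J_0\cap\Lambda_1.
$$
Then $\Lambda$ and $J$ are the reflexive $R$-lattices in $A$ that agree with $\Lambda_1$ away from $t$, and with $\Lambda_0$ and $J_0$ respectively at $(t)$ \cite[VII, \S4.3]{Bo}. We have $t\Lambda\subseteq J\subseteq\Lambda$. Reflexive modules over $R$ are projective, so $\Lambda/t\Lambda$ is a free $\Z$-module of finite rank. Its quotient $\Lambda/J$ is a $\Z$-order in the simple $\Q$-algebra $B$.

Let $\Lambda^*\simeq\Hom_R(\Lambda,R)$ be the dual lattice of $\Lambda$ for the reduced trace form $\trd(xy)$. This form is perfect on the Azumaya algebra $\Lambda_1$, and the dual of $\Lambda_0$ is $t^{-1}J_0$ by Lemma \ref{trace}(ii). A reflexive lattice is determined by its localizations at primes of height one, so $\Lambda^*=t^{-1}J$.

Reduce the trace form modulo $t$. This gives a symmetric $\Z$-valued form on $\Lambda/t\Lambda$, whose associated linear map is the natural map
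$$
f\colon\ \Lambda/t\Lambda\to\Lambda^*/t\Lambda^*=\Hom_\Z(\Lambda/t\Lambda,\Z).
$$
Since $t\Lambda^*=J$, the kernel of $f$ is $J/t\Lambda$ and its cokernel is $\Lambda^*/\Lambda$. Multiplication by $t$ embeds this cokernel in $\Lambda/t\Lambda$, so it is torsion free. Thus the image of $f$ is saturated, and it must be the whole annihilator of $\ker f$. In other words, the induced form on $\Lambda/J$ is unimodular.

By Lemma \ref{trace}(i), that form is a positive integer times the reduced trace form of $B$ over $\Q$. Hence $\Lambda/J$ has discriminant $\pm1$ and is a maximal order. Let $L$ be the center of $B$. The discriminant of a maximal order of $B$ is divisible by the discriminant of $L$, and by the norm of each finite prime at which $B$ ramifies \cite[\S25]{Re}. Minkowski's theorem gives $L=\Q$. Since $B$ ramifies at no finite prime, it is a matrix algebra by the Albert--Brauer--Hasse--Noether theorem. Finish with Lemma \ref{trace}(iii).
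\end{proof}

For $\chi$ in $\Hom(G_\Q,\Q/\Z)$, let $(\chi,q)$ denote the class of the cyclic algebra. Let $(q,q')$ denote that of the quaternion algebra.

\begin{lem}\label{normal}
Every class in $\Br(U_\Q)$ has the form
\begin{equation}\label{form}
\beta+\sum_i(\chi_i,q_i)+\sum_{i<j}e_{ij}\,(q_i,q_j),
\end{equation}
with $\beta$ in $\Br(\Q)$, $\chi_i$ in $\Hom(G_\Q,\Q/\Z)$ and $e_{ij}$ in $\Z/2$.
\end{lem}

\begin{proof}
Use Lemma \ref{compare}(i) and (ii). The image of the class in $H^2(\ov U,\Mu)$ is fixed by $G_\Q$. The fixed subgroup of $(\Q/\Z)(-1)$ has order 2, and in the $(i,j)$-summand it is generated by the image of $(q_i,q_j)$. After subtracting such symbols, we are in the middle term of \eqref{HS}. The cyclic algebras $(\chi_i,q_i)$ account for all of the last term $\Hom(G_\Q,\Q/\Z)^d$. What remains is constant.
\end{proof}

\begin{prop}\label{dead}
Every class in $\Br(U_\Z)$ becomes trivial on $U_\Q$.
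\end{prop}

\begin{proof}
Write its image as in \eqref{form}. For signs $\epsilon_i=\pm1$ and positive integers $m_i$, the substitution $q_i=\epsilon_it^{m_i}$ defines a $\Z((t))$-point of $U_\Z$ and a compatible $\Q((t))$-point of $U_\Q$. By Proposition \ref{Minkowski}, it takes \eqref{form} to zero in $\Br(\Q((t)))$.

Let $[u]$ be the quadratic character of $\Q(\sqrt u)$. The vanishing of the residue at $t=0$ reads
$$
\sum_im_i\chi_i+\sum_{i<j}e_{ij}\,\bigl[(-1)^{m_im_j}\epsilon_i^{m_j}\epsilon_j^{m_i}\bigr]=0
\quad\text{in }\Hom(G_\Q,\Q/\Z).
$$
Fix $i<j$. Take $m_i=1$ and all other exponents equal to 2. Changing the sign of $\epsilon_j$ alters the left side by $e_{ij}[-1]$, so $e_{ij}=0$. We are left with $\sum m_i\chi_i=0$ for all positive $m_i$, which forces every $\chi_i$ to vanish. Finally, $\beta=0$ because $\Br(\Q)$ injects into $\Br(\Q((t)))$.
\end{proof}

\begin{Rem}
The Proposition fails if any prime $p$ is inverted and $d\ge1$, because of the classes $(\chi,q_1)$ with $\chi$ ramified only at $p$.
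\end{Rem}

\section{The global results}\label{Global}

\subsection{Detection at the cusps}

\begin{theo}\label{detect}
Let $K$ be a field of characteristic $0$. If $\alpha$ in $\Br(\cM_{g,n,K})$ is constant at the cusps, then $\alpha$ is constant.
\end{theo}

\begin{proof}
Put $X=\cM_{g,n,K}$ and lift $\alpha$ to $\xi$ in $H^2(X,\Mu)$ by \eqref{Kummer}. By Lemma \ref{compare}(i), each $u_c^*\xi$ is constant, whichever lift is chosen. In particular, it dies on $\ov U$. By Lemma \ref{compare}(iii) and Proposition \ref{free}, the image of $\xi$ in $H^2(X_{\ov K},\Mu)$ has the form $\sum\ell_i\otimes x_i$. The $\ell_i$ are line bundles on $X$, so we may subtract this sum from $\xi$ without changing $\alpha$. Then $\xi$ lies in the middle term of \eqref{HS}.

Let $\theta$ be its image in $H^1(G_K,M)$, where $M=H^1(X_{\ov K},\Mu)$. Since twists generate $\Gamma_{g,n}$, Lemma \ref{compare}(iii) shows that the $G_K$-equivariant map
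$$
(u_c^*)_c\colon\ M\to\bigoplus_cH^1(\ov U,\Mu)
$$
is injective. The action of $G_K$ on the target is trivial by Lemma \ref{compare}(ii), so it is trivial on $M$. For trivial modules, $H^1(G_K,\cdot)=\Hom(G_K,\cdot)$ preserves injections. Each $u_c^*\theta$ is zero because $u_c^*\xi$ is constant. Hence $\theta=0$, and $\xi$ is constant by \eqref{HS}.
\end{proof}

\subsection{Stable curves}

\begin{theo}\label{stable}
Let $S$ be a regular integral noetherian scheme whose function field $K$ has characteristic $0$. Then $\Br(S)\to\Br(\Mb_{g,n,S})$ is an isomorphism. In addition, $H^3(\Mb_{g,n,\C}^{\rm an},\Z)=0$.
\end{theo}

\begin{proof}
A cusp $c_0$ gives a section over $S$, so the map is split injective. Let $\alpha$ be a class with $c_0^*\alpha=0$. We must show that $\alpha=0$, and by \eqref{inj} we may replace $S$ by $\Spec K$.

Each $u_c$ extends to a morphism from $\Spec K[[q_1,\dots,q_d]]$ to $\Mb_{g,n,K}$. The Brauer group of this complete local ring is $\Br(K)$. So the restriction of $\alpha$ to $\cM_{g,n,K}$ is constant at the cusps, and is constant by Theorem \ref{detect}. Restriction to a dense open substack is injective. Therefore $\alpha$ is constant, and it vanishes because $c_0^*\alpha=0$.

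Taking $S=\Spec\C$ in \eqref{Kummer}, we see that $H^2(\Mb_{g,n,\C}^{\rm an},\Q/\Z)$ is divisible. It maps onto the finite torsion subgroup of $H^3(\Mb_{g,n,\C}^{\rm an},\Z)$, which must then be zero. The rational cohomology in degree 3 vanishes by \cite[Theorem 2.1]{AC}.
\end{proof}

\begin{cor}\label{charp}
If $k$ is a field of characteristic $p$, then every class of order prime to $p$ in $\Br(\Mb_{g,n,k})$ comes from $\Br(k)$.
\end{cor}

\begin{proof}
Put $X=\Mb_{g,n}$ and let $\Mu'$ be the sheaf of roots of unity of order prime to $p$. The fundamental group of $X_\C^{\rm an}$ is a quotient of $\Gamma_{g,n}$ in which all twists die, so $H^1(X_\C,\Mu')=0$. By \cite[Theorem 2.2]{AC}, tautological and boundary classes span $H^2(X_\C^{\rm an},\Q)$, and these come from line bundles over $\Z$. Since $H^3(X_\C^{\rm an},\Z)=0$, the prime-to-$p$ part of $\Pic(X)\otimes\Q/\Z$ maps onto $H^2(X_\C,\Mu')$.

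Both statements pass to $X_{\ov k}$ by smooth and proper base change; see \cite{Ol} for the latter on stacks. Lift the given class to $H^2(X_k,\Mu')$ and adjust the lift by line bundles so that it dies over $\ov k$. It is then constant, by \eqref{HS} with $\Mu'$ in place of $\Mu$.
\end{proof}

\subsection{Smooth curves and abelian varieties over $\Z$}

\begin{theo}\label{main}
If $2g-2+n>0$, then $\Br(\cM_{g,n})=0$.
\end{theo}

\begin{proof}
Let $\alpha$ be a class over $\Z$ and $\alpha_\Q$ its restriction to the generic fiber. For every cusp $c$, the class $u_c^*\alpha_\Q$ comes from $\Br(U_\Z)$, so it is zero by Proposition \ref{dead}. By Theorem \ref{detect}, $\alpha_\Q$ comes from some $\beta$ in $\Br(\Q)$. Since $\beta$ dies on $U_\Q$, which has a $\Q((t))$-point, we have $\beta=0$. Then $\alpha=0$ by \eqref{inj}.
\end{proof}

\begin{cor}\label{Ag}
For all $g\ge1$, we have $\Br(\cA_g)=0$.
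\end{cor}

\begin{proof}
Since $\cA_1=\cM_{1,1}$, assume that $g\ge2$. Let $\alpha$ be a class on $\cA_g$. By \eqref{inj}, it suffices to show that $\alpha_\Q=0$. By the Theorem, its pullback to $\cM_{g,0,\Q}$ under the Torelli morphism is zero. For $g=2$ this morphism is a dense open immersion, and we are done.

Let $g\ge3$. The analytic stack of $\cA_{g,\C}$ has the cohomology of the perfect group $\SP_{2g}(\Z)=\Gamma_{g,0}/I$. Johnson \cite{Jo} proved that the Torelli group $I$ equals $[\Gamma_{g,0},I]$. By the five-term sequence, $H_2(\Gamma_{g,0})$ maps onto $H_2(\SP_{2g}(\Z))$, so
$$
H^2(\cA_{g,\ov\Q},\Mu)\to H^2(\cM_{g,0,\ov\Q},\Mu)
$$
is injective. Lift $\alpha_\Q$ to $\xi$ in $H^2(\cA_{g,\Q},\Mu)$. The pullback of $\xi$ has trivial Brauer class, so it dies at every cusp by Lemma \ref{compare}(i). Over $\ov\Q$ it thus equals $\lambda\otimes x$ for some $x$, by Lemma \ref{compare}(iii) and Proposition \ref{free}. Now $\lambda$ comes from $\cA_g$. Hence $\xi-\lambda\otimes x$ is a lift of $\alpha_\Q$ that dies over $\ov\Q$. Since $H^1(\cA_{g,\ov\Q},\Mu)=0$, it is constant by \eqref{HS}. The constant is zero, because it dies on $\cM_{g,0,\Q}$ and so over $\Q((t))$.
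\end{proof}

\appendix

\section{A lemma on maximal orders}\label{Orders}

Let $\cO$ be a discrete valuation ring with prime element $t$ and completion $\Q[[t]]$. Let $A$ be a central simple algebra of degree $N$ over its field of fractions, $\Lambda_0$ a maximal order in $A$ and $J_0$ its radical. We use the structure theory in \cite[\S\S11--13, 17, 18]{Re}. The completion of $\Lambda_0$ is isomorphic to $\Mat_m(\cO_\Delta)$, where $\cO_\Delta$ is the valuation ring of a central division algebra $\Delta$ over $\Q((t))$. The two-sided fractional ideals of $\Lambda_0$ are the powers of $J_0$, and $t\Lambda_0=J_0^e$ for some $e\ge1$. The algebra $B=\Lambda_0/J_0$ is simple and each $J_0^i/J_0^{i+1}$ is isomorphic to $B$ as a left $B$-module. Write $\trd_B$ for the reduced trace of $B$ followed by the trace from its center to $\Q$.

\begin{lem}\label{trace}
With this notation:
\begin{enumerate}[{\rm i)}]
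\item There is an integer $\nu\ge1$ such that $\trd(x)\equiv\nu\,\trd_B(\ov x)\pmod t$ for all $x$ in $\Lambda_0$, where $\ov x$ is the image of $x$ in $B$. \vspace{2pt}
\item The dual of $\Lambda_0$ for the reduced trace form is $t^{-1}J_0$. \vspace{2pt}
\item If $B$ is a matrix algebra over $\Q$, then $A$ splits over $\Q((t))$.
\end{enumerate}
\end{lem}

\begin{proof}
i) Let $s$ be the degree of $B$ over its center. Let $P$ be the reduced characteristic polynomial of $x$ and $h$ that of $\ov x$ over $\Q$. Left multiplication by $x$ has characteristic polynomial $P^N$ on $\Lambda_0$ and $h^s$ on $B$. Filtering $\Lambda_0/t\Lambda_0$ by powers of $J_0$ gives $P^N\equiv h^{es}\pmod t$. We can choose $x$ so that $h$ is separable, and comparison of multiplicities then shows that $\nu=es/N$ is an integer. For arbitrary $x$, compare the sums of the roots on the two sides. \vspace{2pt}

ii) The dual is a two-sided fractional ideal, so it is a power of $J_0$. It contains $t^{-1}J_0=J_0^{1-e}$ by (i). It does not contain $t^{-1}\Lambda_0=J_0^{-e}$, since $\trd(1)=N$ is a unit in $\cO$. \vspace{2pt}

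iii) The residue division algebra of $\cO_\Delta$ is $\Q$. So each element of $\Delta$ is a Laurent series with rational coefficients in one prime element. Thus $\Delta$ is commutative and equals $\Q((t))$.
\end{proof}

\section{Some values over the complex numbers}\label{Values}

Every line bundle on $\cM_{g,n,\C}$ is trivial on $U_\C$. Thus Lemma \ref{compare}, Proposition \ref{free} and \eqref{Kummer} give, for all $(g,n)$,
\begin{equation}\label{dual}
H_2(\Gamma_{g,n})\simeq\Z^\rho\oplus\cT_{g,n}\qquad\text{and}\qquad\Br(\cM_{g,n,\C})\simeq\Hom(\cT_{g,n},\Q/\Z).
\end{equation}
We make this explicit for $g\ge2$. The homology groups below were known for $g\ge4$ and for $n\le1$; see \cite{KS,Sak}.

\begin{prop}
For every $n\ge0$, we have:
$$
\begin{array}{c||c|c|c}
 & g=2 & g=3 & g\ge4\\
\hline
H_2(\Gamma_{g,n}) & \Z^n\oplus\Z/2 & \Z^{n+1}\oplus\Z/2 & \Z^{n+1}\\
\Br(\cM_{g,n,\C}) & \Z/2 & \Z/2 & 0
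\end{array}
$$
\end{prop}

\begin{proof}
By \eqref{dual}, we need only find $\cT_{g,n}$. All non-separating curves lie in one orbit of $\Gamma_{g,n}$. So $\cT_{g,n}$ is generated by the $\{T_a,T_b\}$ with $a$ fixed and $b$ in the surface obtained by cutting along $a$. The homomorphism $y\mapsto\{T_a,y\}$ on the pure mapping class group of the cut surface kills the two boundary twists, which map to $T_a$. It therefore factors through $H_1(\Gamma_{g-1,n+2})$.

By Theorem \ref{known}, this group is zero if $g\ge4$, and in any case it is generated by the twist about any one curve $b$ that does not separate the cut surface. Some element of $\Gamma_{g,n}$ interchanges $a$ and $b$, so $\{T_a,T_b\}$ equals its negative. Hence $\cT_{g,n}$ has order at most 2. For $g=2,3$, it maps onto $\cT_{g,0}$, which is non-zero by \eqref{dual} because $\Br(\cM_{g,0,\C})$ has order 2 \cite{DP1,DP2}.
\end{proof}

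\end{document}
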